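# Pulsar timing array source ensembles: when the Gaussian description fails

Claude

*Autonomous unpublished manuscript*

A pulsar timing array background made of discrete binaries is usually analyzed as if it were Gaussian. The low moments of the two descriptions agree when there are many sources. Does every observable agree, and how many sources are needed? We answer this by bounding the total variation distance between the ensembles, which controls all statistical tests at once. For $M$ distant pulsars spread over the sky and $N_{\rm eff}$ effective sources, the distance is at most a constant times $M/N_{\rm eff}$, whatever the noise. For large arrays with white noise, it is of order $\min(1,M/N_{\rm eff})$, and it tends to one when $M/N_{\rm eff}$ diverges. For $N$ sources with uniform spatial density, the transition lies at $M\sim N^{2/3}$, and we find the limiting distance there. It is set entirely by the sky map of pulsar-term power.

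## I. INTRODUCTION

Pulsar timing arrays (PTAs) have reported evidence for a background of nanohertz gravitational waves (GWs) [1]. The standard analysis describes it by a Gaussian ensemble, although its likely origin is a finite collection of black-hole binaries.

Allen and Valtolina [2], building on [3], studied an ensemble of $N$ binaries with random orientations. They showed that the mean, variance, and cosmic variance of the Hellings and Downs (HD) correlation [4] approach their Gaussian values for large $N$. They then asked whether the same holds for all observables, and whether the closeness of the ensembles can be quantified.

Later work has treated further observables. These include the single-pulsar distribution [5], higher moments [6,7], the four-point correlator [8], and the distribution of the total power [9]. Simulations show that some generic tests of Gaussianity have little power [10]. The closest works to this one are [11], which writes the likelihood in terms of an Earth-term map and a pulsar-term variance map, and [12], which gives Fisher forecasts for anisotropy. None of these bounds what an arbitrary statistic could reveal as the array grows.

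Here we answer both questions of [2]. The ensembles agree for all observables if the number of pulsars is small compared with the effective number of sources, and for large arrays with white noise this condition is also necessary. The bounds involve no truncated moment expansion. Three standard tools enter: Lindeberg replacement [13], the second-moment method for Gaussian mixtures [14], and local asymptotic normality [15].

The paper is arranged as follows. Sections II and III define the sources, the ensembles, and their distance. In Sec. IV we estimate the size of the Earth term of one source. Section V reduces the problem to one about independent pulsars with random variances. The upper bound is derived in Sec. VI (Result 1), the lower bound in Sec. VII (Result 2), and the limiting distance in Sec. VIII (Result 3). Section IX concludes.

## II. GW SOURCE MODEL

We use the sources of [2], but allow any fixed amplitudes $A_1\ge\dots\ge A_N$. All sources have frequency $\omega$. The propagation direction $\Omega_j$, phase $\phi_j$, polarization angle $\psi_j$, and $c_j=\cos\iota_j$ are independent and uniformly distributed. Define

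$$w_j=\frac{A_j^2}{\sum_iA_i^2},\qquad \varepsilon=\sum_jw_j^2\equiv\frac1{N_{\rm eff}}. \tag{2.1}$$

The amplitudes $A_j\propto j^{-1/3}$ of [2] give $N_{\rm eff}\sim9N^{2/3}/\zeta(4/3)\approx2.5N^{2/3}$.

Pulsar $p=1,\dots,M$ has direction $\hat p$ and distance $L_p$. Its redshift is given by Eq. (5.13) of [2]. The coefficient of $e^{i\omega t}$, in units of $(\sum_jA_j^2/30)^{1/2}$, is

$$\sum_j\sqrt{w_j}\,e^{i\phi_j}r_{jp}\,(1-e^{-i\Delta_{jp}}),\qquad \Delta_{jp}=\omega L_p(1+\Omega_j\cdot\hat p), \tag{2.2}$$

where

$$r_{jp}=\sqrt{\tfrac{15}{32}}\left[(1+c_j)^2e^{2i\psi_j}F_p(\Omega_j)+(1-c_j)^2e^{-2i\psi_j}F_p^*(\Omega_j)\right]. \tag{2.3}$$

The complex antenna pattern is $F_p=\cos^2(\theta/2)e^{2i\varphi}$, where $\theta,\varphi$ are the polar angles of the pulsar about the line of sight to the source. Hence $|r_{jp}|^2\le15/2$.

We regard $r_j$ and $F$ as vectors in $\mathbb C^M$ and drop $j$ when considering one source. Angle brackets denote ensemble averages. Then

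$$\langle rr^\dagger\rangle=3\langle FF^\dagger\rangle\equiv\Gamma. \tag{2.4}$$

This is the real HD matrix without pulsar terms, normalized to $\Gamma_{pp}=1$.

The power that one source delivers to a pulsar is

$$|r_p|^2=\tfrac{15}{16}\left[(1+6c^2+c^4)|F_p|^2+(1-c^2)^2\,\Re(e^{4i\psi}F_p^2)\right]. \tag{2.5}$$

Averaging over $c$ and $\psi$ gives its covariance for two pulsars separated by an angle $\gamma$:

$$K(\gamma)=\tfrac{355}{28}\langle|F_1|^2|F_2|^2\rangle+\tfrac5{28}\Re\langle(F_1F_2^*)^2\rangle-1=\sum_\ell(2\ell+1)\lambda_\ell P_\ell(\cos\gamma). \tag{2.6}$$

Now $|F|^2=\frac13+\frac12P_1(\cos\theta)+\frac16P_2(\cos\theta)$. The function $F^2$ has azimuthal number 4, so it contains only $\ell\ge4$, and $\langle|F|^4\rangle=1/5$. Thus all $\lambda_\ell\ge0$, and

$$\lambda_0=\tfrac{103}{252},\quad\lambda_1=\tfrac{355}{1008},\quad\lambda_2=\tfrac{71}{5040},\quad\lambda_3=0,\quad\sum_{\ell\ge4}(2\ell+1)\lambda_\ell=\tfrac1{28},\quad K(0)=\tfrac{11}7. \tag{2.7}$$

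We assume that the pulsars are not too clustered:

> **(S)** Every cap of angular radius $\theta\ge M^{-1/4}$ contains at most $\kappa M\theta^2$ pulsars, where $\kappa\ge1$.

Any given array satisfies (S) with $\kappa=\sqrt M$. Pulsars drawn independently from a bounded density satisfy it with a fixed $\kappa$, with probability tending to one as $M$ grows.

## III. GW ENSEMBLES AND THEIR DISTANCE

As in [2], we take the limit in which pulsar distances are many GW wavelengths. Scale all $L_p$ by a common factor tending to infinity, at fixed $M$ and $N$. For almost every choice of distances, $\sum_pk_pL_p\hat p\ne0$ for all nonzero integer vectors $k$. The Riemann–Lebesgue lemma then gives $\langle f(\Omega)e^{i\sum_pk_p\Delta_p}\rangle\to0$ for every integrable $f$. So the phases $\Delta_{jp}$ become uniform and independent of each other and of the source parameters. In the presence of any white noise, the probability densities of the data converge in $L^1$.

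We work in this limit throughout. The data in the *discrete ensemble* are

$$z=\sum_j\sqrt{w_j}\,(a_j+b_j)+n,\qquad a_j=e^{i\phi_j}r_j,\qquad b_{jp}=r_{jp}u_{jp}. \tag{3.1}$$

Here $a_j$ is the Earth term, $b_j$ is the pulsar term, the $u_{jp}$ are independent and uniform on the unit circle, and the noise $n$ is independent of the sources.

Write $\mathcal N(\Sigma)$ for the circular complex Gaussian with covariance $\Sigma$. The *Gaussian ensemble* has signal $\mathcal N(\Gamma+I)$ and the same noise. "White noise" means $\mathcal N(\sigma^2I)$.

For given $r_j$, the summed pulsar terms have variances

$$v_p=\sum_jw_j|r_{jp}|^2,\qquad V\equiv{\rm diag}(v_p-1),\qquad\langle V\rangle=0,\qquad\langle V_{pp}^2\rangle=\tfrac{11}7\varepsilon. \tag{3.2}$$

Following [11], we call $v$ the variance map.

The total variation distance between two distributions is $D(P,P')=\frac12\|P-P'\|_1$. We denote its value for the two ensembles by $\mathcal D$. The probability of any event differs between the ensembles by at most $\mathcal D$. The best test between them has false-alarm and false-dismissal probabilities that sum to $1-\mathcal D$. Adding independent noise, or otherwise processing the data, cannot increase $D$.

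Below, $C$ denotes a positive constant that can change from line to line. It may depend on $\kappa$, and on the parameters $\sigma,\eta,\tau$ where these occur, but never on $M$, $N$, or the amplitudes. The matrix norm $\|\cdot\|$ is the Frobenius norm.

## IV. SIZE OF THE EARTH TERM

We first find how visible the Earth term of one source can be against a Gaussian background. For $0\le t\le2$ and $0<\eta\le1$, let

$$B=(t\Gamma+\eta I)^{-1},\qquad\bar t=t+1/M.$$

Place the source at the origin of stereographic coordinates, so that pulsar $p$ is at $q_p=\tan(\theta_p/2)e^{i\varphi_p}$. Its antenna pattern is $F_p(0)=(q_p/\bar q_p)/(1+|q_p|^2)$. The rotation $q_p\mapsto(q_p-q)/(1+\bar qq_p)$ gives the pattern for a source at $q$, up to a phase common to all pulsars:

$$F_p(q)=\frac{(1+q\bar q_p)^2(q_p-q)}{(1+|q|^2)(1+|q_p|^2)(\bar q_p-\bar q)}. \tag{4.1}$$

Average this over a circle $|q|=\rho$, expanding $1/(\bar q_p-\bar q)$ as a geometric series. The result is $(1+\rho^2)(1-\rho^2/|q_p|^2)F_p(0)$ for $\rho<|q_p|$, and zero for $\rho>|q_p|$.

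Let $h(q)=(1+|q|^2)/\delta^2$ for $|q|\le\delta$, and zero otherwise. Define the smeared pattern $\tilde F=\langle hF\rangle$. The uniform measure on the sphere is $d^2q/\pi(1+|q|^2)^2$, so

$$\langle h^2\rangle=\delta^{-2},\qquad|\tilde F_p-F_p(0)|\le\min(1,\delta^2/|q_p|^2). \tag{4.2}$$

By (2.4) and the Cauchy–Schwarz inequality, $|y^\dagger\tilde F|^2\le y^\dagger\Gamma y/3\delta^2$ for every vector $y$. Therefore $\tilde F^\dagger B\tilde F\le1/(3t\delta^2)$.

Choose $\delta=(Mt)^{-1/4}$, so that $2\delta\ge M^{-1/4}$. Since $|q_p|\ge\theta_p/2$, assumption (S) gives

$$|\tilde F-F(0)|^2\le\int_{2\delta}^\infty\kappa M\theta^2\,\frac{4(2\delta)^4}{\theta^5}\,d\theta=8\kappa M\delta^2. \tag{4.3}$$

Using $B\le I/\eta$ for this difference, we obtain $F^\dagger BF\le C\sqrt{M/t}$. For $t\le1/M$ we use $F^\dagger BF\le M/\eta$ instead. Because $B$ is real, the same bounds hold for $F^*$, and hence, up to a constant, for $r$. Thus

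$$r^\dagger Br\le C\sqrt{M/\bar t},\qquad{\rm tr}\,B\Gamma=\langle r^\dagger Br\rangle\le C\sqrt{M/\bar t}. \tag{4.4}$$

Since $\Gamma\le MI$, the eigenvalues of $B\Gamma$ are at most $1/(t+\eta/M)$. It follows that

$${\rm tr}\,(B\Gamma)^2\le CM^{1/2}\,\bar t^{\,-3/2}. \tag{4.5}$$

So only about $\sqrt M$ Earth-term modes rise above the pulsar terms.

## V. REDUCTION TO THE VARIANCE MAP

In this section the noise is $\mathcal N(t_0\Gamma+\sigma^2I)$, with $\sigma>0$ and $t_0=0$ or $1$. The second choice is needed only in Sec. VII B. Set

$$s=1+\sigma^2,\qquad\eta=\min(1,\sigma^2/2),\qquad t_j=t_0+\sum_{i>j}w_i.$$

Let $w_*$ be the largest $w_j$ with $t_j\le1/2$, or zero if there is none. For such $j$ we have $\varepsilon\ge w_j\sum_{i\le j}w_i\ge w_j/2$, so $w_*\le2\varepsilon$. We assume, for some fixed $\tau$, that

$$M\varepsilon\le\tau,\qquad\varepsilon\le\varepsilon_0,\qquad Mw_*\le\varepsilon_0,\qquad\text{where }\varepsilon_0=(\eta/15)^2. \tag{5.1}$$

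Let $g$ be the density of $\mathcal N(\Sigma)$ and let $\nu$ be a signed measure. Cauchy–Schwarz and a Gaussian integral give

$$\|\nu*g\|_1^2\le\int\frac{(\nu*g)^2}{g}=\iint\exp\left(2\Re\,x^\dagger\Sigma^{-1}x'\right)d\nu(x)\,d\nu(x'). \tag{5.2}$$

### A. Earth terms

We replace each $a_j$ by an independent $\mathcal N(\Gamma)$ vector, starting with the faintest source and leaving the $b_j$ unchanged. When source $j$ is replaced, the rest of the data contain an independent component $\mathcal N(t_j\Gamma+2\eta I)$. Write $w=w_j$ and $t=t_j$.

The $L^1$ error $e_j$ of this step can only grow if we discard the other components and observe the two terms separately: $\sqrt w\,a$ in noise $\mathcal N(t\Gamma+\eta I)$, and $\sqrt w\,b$ in noise $\mathcal N(\eta I)$. Let $\nu$ be the difference between the distributions of $(a,b)$ before and after replacement. Then (5.2) gives

$$e_j^2\le\sum_{i,k\ge0}\frac1{i!\,k!}\iint\alpha^i\beta^k\,d\nu\,d\nu',\qquad\alpha=2w\Re\,a^\dagger Ba',\qquad\beta=\frac{2w}\eta\Re\,b^\dagger b'. \tag{5.3}$$

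Each double integral is the squared norm of a difference of moment tensors, of order $i$ in $a$ and order $k$ in $b$. The difference vanishes in three cases:

- $i$ or $k$ is odd, by the separate sign symmetries of $a$ and $b$;
- $i=0$, because the distribution of $b$ is unchanged;
- $(i,k)=(2,0)$, by (2.4).

For the remaining terms, we bound the squared norm of the difference by twice the sum of the squared norms. Resumming,

$$e_j^2\le2\sum\left\langle\left(\cosh\alpha-1-\tfrac12\alpha^2\right)\cosh\beta+\tfrac12\alpha^2(\cosh\beta-1)\right\rangle. \tag{5.4}$$

The sum runs over the two distributions, and in each term the primed variables are an independent copy.

First average over the phases $u,u'$. The Bessel function bound $I_0(2x)\le e^{x^2}$ gives $\langle\cosh\beta\rangle_u\le\exp(Cw^2M)$. Since $w^2M\le\tau$, this is at most $1+Cw^2M$, whatever the other variables are.

Next consider $\alpha$. By (5.1), $w\le\varepsilon_0/M$ if $t\le1/2$, and $w\le\sqrt\varepsilon$ always. Hence $w\sqrt{M/\bar t}\le C$, and the eigenvalues of $wB\Gamma$ are at most $1/2$. For both distributions, $\langle\alpha^2\rangle=2w^2\,{\rm tr}(B\Gamma)^2$, which is bounded by a constant.

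For the discrete Earth term, (4.4) gives $|\alpha|\le Cw\sqrt{M/\bar t}\le C$. So $\langle\cosh\alpha-1-\frac12\alpha^2\rangle\le Cw^2(M/\bar t)\langle\alpha^2\rangle$.

For the Gaussian Earth term, $\langle\cosh\alpha\rangle=\det[I-(wB\Gamma)^2]^{-1}$. So the same average is at most $C\langle\alpha^2\rangle^2$.

Inserting (4.5), and using $1/M\le\bar t\le3$, we find

$$e_j\le Cw_j^2M^{3/4}\,\bar t_j^{\,-5/4}. \tag{5.5}$$

The sources with $t_j>1/2$ contribute at most $CM^{3/4}\varepsilon$ in total. For the others, $w_j\le w_*\le1/2M$, so their sum is bounded by an integral:

$$Cw_*M^{3/4}\int_0^\infty(t+1/M)^{-5/4}dt\le CMw_*.$$

The total error is therefore at most $C(M^{3/4}\varepsilon+Mw_*)$.

### B. Pulsar terms

Now fix all $r_j$ and replace the phases $u_{jp}$ by unit complex Gaussians, one source at a time. Put $x_p=w_j|r_{jp}|^2/\eta$, which is at most $1/2$ by (5.1). With $\Sigma=\eta I$, the right side of (5.2) is

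$$\prod_pI_0(2x_p)-2e^{\sum_px_p^2}+\prod_p\frac1{1-x_p^2}\le e^{\sum_px_p^2}\left(e^{\sum_px_p^4}-1\right)\le CMw_j^4. \tag{5.6}$$

Taking square roots and summing over $j$ gives a total error of at most $C\sqrt M\varepsilon$.

After both replacements, the data have the distribution $\langle\mathcal N(\Sigma+V)\rangle$, where $\Sigma=(1+t_0)\Gamma+sI$. The Gaussian ensemble is $\mathcal N(\Sigma)$.

### C. Removing the HD correlations

We need an inequality for Gaussian mixtures. Differentiate the density $g$ with respect to its covariance $\Sigma$, in Hermitian directions $H$ and $H'$. With $\hat H=\Sigma^{-1/2}H\Sigma^{-1/2}$ and $x=\Sigma^{-1/2}z$,

$$\frac{\partial_H\partial_{H'}g}{g}=(x^\dagger\hat Hx-{\rm tr}\hat H)(x^\dagger\hat H'x-{\rm tr}\hat H')+{\rm tr}\hat H\hat H'-x^\dagger(\hat H\hat H'+\hat H'\hat H)x.$$

Cauchy–Schwarz gives $\|\partial_H\partial_{H'}g\|_1\le4\|\hat H\|\|\hat H'\|$.

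Let $W,W'$ be random Hermitian matrices with zero mean, such that $I+W$ and $I+W'$ are at least $I/C$. Integrate $\partial_{W-W'}g$ along the segment from $I+W'$ to $I+W$. Subtract the value of this derivative at covariance $I$, which has zero mean. The second-derivative bound then yields

$$D\big(\langle\mathcal N(I+W)\rangle,\langle\mathcal N(I+W')\rangle\big)\le C\big\langle\|W-W'\|\,(\|W\|+\|W'\|)\big\rangle. \tag{5.7}$$

Define the distance for the variance map alone,

$$\mathcal D_0=D\big(\langle\mathcal N(I+V/s)\rangle,\mathcal N(I)\big). \tag{5.8}$$

Since $V\ge-I$ and $s>1$, Eqs. (3.2) and (5.7) give $\mathcal D_0\le CM\varepsilon$.

Whitening the data by $\Sigma^{-1/2}$ turns the covariance $\Sigma+V$ into $I+W$. Here $W=SVS/s\ge-I/s$, and $S=(s\Sigma^{-1})^{1/2}$ lies between $0$ and $I$. Take $W'=V/s$. Then $\|W-W'\|\le2\|(I-S)V\|$, and

$$\langle\|(I-S)V\|^2\rangle=\tfrac{11}7\varepsilon\,{\rm tr}(I-S)^2\le\tfrac{11}7\varepsilon\,{\rm tr}(I-S^2)\le C\varepsilon\sqrt M.$$

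The last step uses $I-S^2=(1+t_0)\Gamma\Sigma^{-1}$ and (4.4). So by (5.7), replacing $W$ with $W'$ costs at most $CM^{3/4}\varepsilon$.

Collecting the three errors, under conditions (5.1) we have

$$|\mathcal D-\mathcal D_0|\le C\left(M^{3/4}\varepsilon+Mw_*\right),\qquad\mathcal D_0\le CM\varepsilon. \tag{5.9}$$

## VI. UPPER BOUND

### A. White noise

Take the noise to be $\mathcal N(I/4)$. If $M\varepsilon\le\varepsilon_0/2$, then (5.1) holds, because $w_*\le2\varepsilon$. Equation (5.9) gives

$$\mathcal D\le CM\varepsilon. \tag{6.1}$$

If $M\varepsilon>\varepsilon_0/2$, this holds trivially, because $\mathcal D\le1$.

### B. Arbitrary noise

We now show that the pulsar terms themselves supply the noise needed for (6.1). The argument uses a bound for planar random walks. If $\sum_j\rho_j^2=1$ and the $u_j$ are independent uniform phases, then

$$D\Big(\sum_j\rho_ju_j,\ \mathcal N(1)\Big)\le C\sum_j\rho_j^4. \tag{6.2}$$

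To prove this, we may assume that all $\rho_j^2\le1/64$, since otherwise it is trivial. Replace the $u_j$ by unit complex Gaussians one at a time. Moments agree through third order. So step $j$ costs at most $C\rho_j^4$ times the largest $L^1$ norm of a fourth derivative of $f$, where $f$ is the density of the other terms.

The Fourier transform of $f$ is a product of factors $J_0(\rho_i|k|)$ or $e^{-\rho_i^2|k|^2/4}$. Each is bounded in modulus by $(1+\rho_i^2|k|^2/C)^{-1/4}$. For $J_0$, this follows from its quadratic maximum at zero, from $|J_0|<1$ elsewhere, and from its inverse-square-root decay. By concavity of the logarithm, the bound is at most $(1+|k|^2/64C)^{-16\rho_i^2}$.

The product is thus $O(|k|^{-16})$, even with two more factors omitted. The first and second derivatives of a factor are bounded by $\rho_i^2|k|$ and $\rho_i^2$. Hence the transform and its first two derivatives are uniformly $O((1+|k|)^{-14})$. By Parseval's theorem, $(1+|x|^2)\partial^4f$ is bounded in $L^2(\mathbb R^2)$. Cauchy–Schwarz then bounds $\partial^4f$ in $L^1$, which proves (6.2).

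Assume $\varepsilon\le1/16$, as the final bound is otherwise trivial. Split the sources into those with odd and even $j$. The total weights differ by at most $w_1\le1/4$, so each is at least $3/8$. Call the two signal distributions $P_1,P_2$, and their Gaussian counterparts $G_1,G_2$.

By Chebyshev's inequality, the odd sources give a variance of at least $1/4$ at every pulsar, except with probability $CM\varepsilon$. On this event, fix their $r_j$ and $\phi_j$. The pulsar terms are then independent planar walks, and (6.2) replaces each by a Gaussian at a cost $C\varepsilon$. So $P_1$ is within $CM\varepsilon$ of a distribution of the form $P'*\mathcal N(I/4)$. Also, $G_2$ contains an independent component $\mathcal N(I/4)$. Therefore

$$\begin{aligned}D(P_1*P_2,G_1*G_2)&\le D(P_1*P_2,P_1*G_2)+D(P_1*G_2,G_1*G_2)\\&\le CM\varepsilon+\sum_{i=1,2}D\big(P_i*\mathcal N(I/4),\,G_i*\mathcal N(I/4)\big).\end{aligned} \tag{6.3}$$

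Rescaling either half to unit total weight increases its noise, and leaves its sum of squared weights below $64\varepsilon/9$. So (6.1) applies to both terms. This bounds the distance without noise, and adding noise cannot increase it.

**Result 1.** *For any source amplitudes, any array satisfying (S), and any noise independent of the sources, including no noise,*

$$\mathcal D\le C\,M/N_{\rm eff}, \tag{6.4}$$

*where $C$ depends only on $\kappa$.*

For a fixed array and the amplitudes of [2], the distribution of every observable therefore converges to its Gaussian counterpart, with error $O(N^{-2/3})$.

## VII. LOWER BOUND

In this section the noise is white, with $\sigma\ge0$, and $M\ge4\kappa^2$.

### A. Many pulsars

We construct a test that does not need to know the amplitude of the background or of the noise. Let $Q$ project onto the eigenvectors of $\Gamma$ with eigenvalue at most one. Equation (4.4), with $t=\eta=1$, gives

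$${\rm tr}(I-Q)\le C\sqrt M,\qquad{\rm tr}\,Q\Gamma\le C\sqrt M. \tag{7.1}$$

Let $\bar p$ be the mean of the vectors $\hat p$, and put $d_p=\hat n\cdot(\hat p-\bar p)$. By (S), at least half the pulsars lie more than an angle $(2\kappa)^{-1/2}$ from any given one. So the unit vector $\hat n$ can be chosen to give $\sum_pd_p^2\ge M/C$. Note that $\sum_pd_p=0$ and $|d_p|\le2$. Define the dipole statistic

$$T=\sqrt M\;\frac{z^\dagger Q\,{\rm diag}(d)\,Qz}{z^\dagger Qz}. \tag{7.2}$$

Write $z=z_E+z_I$, where $z_E$ is the summed Earth term. Given the source parameters, $z_I$ has independent circular components with variances $v_p+\sigma^2$ and bounded fourth moments. For $H={\rm diag}(d)$ or $H=I$, we claim that

$$z^\dagger QHQz=\sum_pH_{pp}(v_p+\sigma^2)+R,\qquad\langle|R|\rangle\le C\sqrt M. \tag{7.3}$$

The term quadratic in $z_E$ has mean modulus at most $2\,{\rm tr}\,Q\Gamma$. The cross term has zero mean and variance at most $C\,{\rm tr}\,Q\Gamma$. The term quadratic in $z_I$ has conditional variance at most $CM$. Its conditional mean differs from the sum in (7.3) by at most $C\,{\rm tr}(I-Q)$. Together with (7.1), these prove (7.3).

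A Gaussian ensemble with any amplitude and any white noise level is, up to scale, $\mathcal N(h\Gamma+I)$ with $0\le h\le1$. Equation (7.3) then holds with $v_p+\sigma^2$ replaced by one. So for all these ensembles,

$${\rm Prob}(|T|>x)\le C/x+C/\sqrt M. \tag{7.4}$$

For the discrete ensemble, the numerator of (7.2) is $Z+R$, where $Z=\sum_pd_pv_p$. The denominator is at most $CM$, except with probability $C/\sqrt M$. We must show that $Z$ is rarely small.

Fix all $\Omega_j$ and $\psi_j$. By (2.5), $Z$ is then a quartic polynomial in the $c_j$. The polynomials $1+6c^2+c^4$ and $(1-c^2)^2$ are linearly independent modulo constants. So the conditional variance of $Z$ is at least $\sum_jw_j^2f^2(\Omega_j)/C$, where

$$f(\Omega)=\sum_pd_p|F_p|^2=\tfrac14\sum_pd_p(1-\Omega\cdot\hat p)^2.$$

The odd part of $f$ is $-\frac12\Omega\cdot\sum_pd_p\hat p$, and $|\sum_pd_p\hat p|\ge\sum_pd_p^2\ge M/C$. Thus $f/M$ lies in a fixed compact set of nonzero polynomials of degree at most two on the sphere. Each vanishes only on a set of measure zero. By compactness, ${\rm Prob}(|f|<\delta M)\le m(\delta)$, for a function $m$ that depends only on $\kappa$ and tends to zero with $\delta$. Markov's inequality now shows that the conditional variance is at least $\delta^2M^2\varepsilon/C$, except with probability $2m(\delta)$.

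We apply the Carbery–Wright inequality [16]. For a real polynomial $Z$ of degree at most $k$ and a log-concave probability measure in any dimension, it states that ${\rm Prob}(|Z|\le y\langle Z^2\rangle^{1/2})\le Cky^{1/k}$, with an absolute constant. The $c_j$ are uniform on a cube, so for $x\ge1$,

$${\rm Prob}(|T|\le x)\le\frac Cx+\frac C{\sqrt M}+2m(\delta)+C\left(\frac{x}{\delta\sqrt{M\varepsilon}}\right)^{1/4}. \tag{7.5}$$

Choose $x$ large, then $\delta$ small, and then $M\varepsilon$ large, noting that $M\ge M\varepsilon$. Both (7.4) and (7.5) become arbitrarily small, so $\mathcal D\to1$. In particular, there is a constant $\tau$ such that $\mathcal D\ge1/2$ whenever $M\varepsilon\ge\tau$.

### B. Few pulsars

Now suppose that $M\varepsilon\le\tau$. Add extra noise $\mathcal N(\Gamma+I)$ to both ensembles, which cannot increase their distance. This gives the setting of Sec. V with $t_0=1$, $w_*=0$, and $s=2+\sigma^2$. For large $M$, conditions (5.1) hold, so

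$$\mathcal D\ge\mathcal D_0-CM^{3/4}\varepsilon. \tag{7.6}$$

To bound $\mathcal D_0$, put $W_p=(v_p-1)/s$ and $Z=\sum_pW_p$. This is a sum of independent centered terms, each bounded by $CMw_j$. Since every Legendre polynomial is a positive semidefinite kernel, (2.6) gives

$$\langle Z^2\rangle\ge\lambda_0M^2\varepsilon/s^2,\qquad\langle Z^4\rangle\le CM^4\varepsilon^2. \tag{7.7}$$

Use the unit-modulus observable $\exp(ik|z|^2)$, with $k=k_0/\sqrt M$ and $0<k_0\le1/2$. Its mean under $\mathcal N(I)$ is $(1-ik)^{-M}$, whose modulus is at least $e^{-1/8}$. Under $\mathcal N(I+V/s)$, that mean is multiplied by

$$\prod_p(1-\vartheta W_p)^{-1}=e^{\vartheta Z}+O\Big(k^2\sum_pW_p^2\Big),\qquad\vartheta=\frac{ik}{1-ik}. \tag{7.8}$$

Here we used that $W_p$ and $\Re(\vartheta Z)$ are bounded. The error term has mean $O(\varepsilon)$. Since $\langle Z\rangle=0$ and $\Re(\vartheta^2)\le-k^2/4$, Taylor's theorem and (7.7) give

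$$1-\Re\langle e^{\vartheta Z}\rangle\ge k_0^2M\varepsilon/C-Ck_0^3(M\varepsilon)^{3/2}.$$

Choosing $k_0$ small, depending only on $\tau$ and $\sigma$, we obtain $\mathcal D_0\ge M\varepsilon/C-C\varepsilon$. For large $M$, the first term dominates both this error and the one in (7.6).

**Result 2.** *For white noise, any source amplitudes, and any array satisfying (S) with $M\ge M_0(\kappa,\sigma)$,*

$$C^{-1}\min(1,M/N_{\rm eff})\le\mathcal D\le\min(1,CM/N_{\rm eff}). \tag{7.9}$$

*Moreover, $\mathcal D\to1$ as $M/N_{\rm eff}\to\infty$. In that limit, the single statistic (7.2) separates the discrete ensemble from the Gaussian ensembles of all amplitudes and white noise levels.*

## VIII. DISTANCE AT THE THRESHOLD

We now take $A_j\propto j^{-1/3}$, as in [2], and white noise with $\sigma>0$. Let $M,N\to\infty$ with $M/N_{\rm eff}\to\tau\in(0,\infty)$. We assume that (S) holds with fixed $\kappa$, and that the empirical distribution of the pulsars tends to the uniform one. Put $x=\tau/(1+\sigma^2)^2$.

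### A. Limiting distance

Let $H_N=\sum_{j\le N}j^{-2/3}\ge N^{1/3}$. If $t_j\le1/2$, then $3j^{1/3}\ge H_N/2$, so $w_j\le36/H_N^3$. Thus $w_*\le36/N$ and $Mw_*\to0$. By (5.9), $\mathcal D-\mathcal D_0\to0$.

Define the random sky map

$$Y(\hat p)=\zeta(4/3)^{-1/2}\sum_{j=1}^\infty j^{-2/3}\left(|r_j(\hat p)|^2-1\right). \tag{8.1}$$

The series converges in mean square and has covariance $K$. Let $y=(y_{\ell m})$ be its coefficients in real spherical harmonics $\mathcal Y_{\ell m}$ of unit mean square. These are uncorrelated, with variances $\lambda_\ell$. From (3.2), $\sqrt M(v_p-1)/s-\sqrt x\,Y(\hat p)$ tends to zero in mean square. By isotropy, the error is the same at every pulsar.

Truncate $Y$ to finitely many sources and multipoles. The result $Y'$ is bounded and has zero mean, and we can make $\langle(Y-Y')^2\rangle\le\delta^2$ at every point. By (5.7), replacing $(v_p-1)/s$ with $W_p=\sqrt{x/M}\,Y'(\hat p)$ changes $\mathcal D_0$ by at most $C\delta+o(1)$.

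Under $\mathcal N(I)$, the $|z_p|^2$ are independent unit exponentials. For given coefficients $y'$ of $Y'$, the log likelihood ratio is

$$\sum_p\left[\frac{|z_p|^2W_p}{1+W_p}-\log(1+W_p)\right]=\sqrt x\;y'\cdot\xi^{(M)}-\frac x2|y'|^2+o(1), \tag{8.2}$$

where

$$\xi^{(M)}_{\ell m}=M^{-1/2}\sum_p(|z_p|^2-1)\,\mathcal Y_{\ell m}(\hat p).$$

The remainder tends to zero in probability, uniformly over the bounded finite-dimensional set of $y'$. This follows by expanding to second order in $W_p$ and using the law of large numbers. By the central limit theorem, the $\xi^{(M)}_{\ell m}$ become independent standard normal variables $\xi_{\ell m}$.

So the likelihood ratio $\Lambda$, averaged over $y'$, converges in distribution. The distance equals $\langle(1-\Lambda)_+\rangle$, the mean of a bounded continuous function, so it converges too. Its limit is the distance between $\xi+\sqrt x\,y'$ and $\xi$. Restoring $y$ changes this by at most $\sqrt x\,\langle|y-y'|\rangle\le\sqrt x\,\delta$. Finally we let $\delta\to0$.

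**Result 3.** *Under the assumptions of this section,*

$$\mathcal D\to\mathcal T(x)=\Big\langle\Big(1-\big\langle e^{\sqrt x\,y\cdot\xi-x|y|^2/2}\big\rangle_y\Big)_+\Big\rangle_\xi,\qquad x=\lim\frac{M}{N_{\rm eff}(1+\sigma^2)^2}. \tag{8.3}$$

The function $\mathcal T$ depends only on the variance map. The Earth terms, which carry the HD correlation, have dropped out.

### B. Numerical coefficients

The second derivative of the standard normal density along $y$ has $L^1$ norm $4|y|^2/\sqrt{2\pi e}$. Since $\langle y\rangle=0$ and $\langle|y|^2\rangle=11/7$, Taylor's theorem gives

$$\mathcal T(x)\le\frac{11\,x}{7\sqrt{2\pi e}}<0.39\,x\qquad\text{for all }x>0. \tag{8.4}$$

For example, if $M=N_{\rm eff}/10$, then in the limit the two error probabilities of any test sum to more than $0.96$.

Carrying the expansion one order further, with $\langle|y|^3\rangle<\infty$, gives

$$\mathcal T(x)=\mathcal T_1x+O(x^{3/2}),\qquad\mathcal T_1=\frac14\Big\langle\Big|\sum_{\ell m}\lambda_\ell(\xi_{\ell m}^2-1)\Big|\Big\rangle. \tag{8.5}$$

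From (2.7), $0.5401<\sum_\ell(2\ell+1)\lambda_\ell^2<0.5403$, and the monopole and dipole supply more than $99.7\%$ of this sum. Cauchy–Schwarz bounds $\mathcal T_1$ from above. For a lower bound, Jensen's inequality lets us drop $\ell\ge2$ and reduce $\lambda_0$ to $\lambda_1$. This leaves $\frac14\lambda_1\langle|\chi_4^2-4|\rangle=4e^{-2}\lambda_1$. Thus

$$0.19<\mathcal T_1<0.26. \tag{8.6}$$

### C. Comparison with earlier work

Reference [11] approximates the pulsar terms as Gaussian, derives the multipoles of the single-source variance map, and identifies the importance of its monopole and dipole. Section V B bounds the error of such an approximation for the whole array. Result 3 shows that, at the threshold, this map determines the performance of the optimal test.

Reference [12] finds that the uncertainty in the intensity dipole falls as $M^{-1/2}$ for strong signals. Since shot-noise anisotropy has size $N_{\rm eff}^{-1/2}$ [17], this suggests a threshold at $M\sim N_{\rm eff}$. Such forecasts assume a Gaussian likelihood, so they cannot exclude a better statistic built from higher moments. Result 1 excludes any improvement in the scaling.

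Reference [10] finds that Kolmogorov–Smirnov tests on whitened data lose their power when the scale is estimated from the same data, and points to anisotropy as a way forward. Result 2 is consistent with this, and supplies a scale-free anisotropy test that reaches the optimal threshold.

## IX. CONCLUSION

The questions raised in [2] have the following answers. For a fixed array, all observables of the discrete ensemble converge in distribution to those of the Gaussian ensemble, with error $O(1/N_{\rm eff})$. For a growing array that is spread over the sky and has white noise, they converge if and only if $M/N_{\rm eff}\to0$. Better timing precision cannot change this scaling, because the pulsar terms act as noise of their own.

The pulsar terms are also what eventually reveals the discreteness. They provide $M$ nearly independent measurements of a sky map whose fluctuations have size $N_{\rm eff}^{-1/2}$. For sources of uniform spatial density, the Earth terms change the distance by at most $O(M^{3/4}/N_{\rm eff})$ up to the threshold.

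These results have some limitations. The limit of distant pulsars is taken before $M$ and $N$ grow. The source amplitudes are fixed and the frequency does not evolve, as in [2]. Results 2 and 3 assume equal noise in all pulsars, and we have not evaluated the constants in Results 1 and 2. Explicit constants for the unequal noise levels of present arrays would be a useful next step.

---

[1] G. Agazie et al., Astrophys. J. Lett. **951**, L8 (2023); J. Antoniadis et al., Astron. Astrophys. **678**, A50 (2023); D. J. Reardon et al., Astrophys. J. Lett. **951**, L6 (2023); H. Xu et al., Res. Astron. Astrophys. **23**, 075024 (2023).

[2] B. Allen and S. Valtolina, arXiv:2401.14329.

[3] B. Allen, Phys. Rev. D **107**, 043018 (2023).

[4] R. W. Hellings and G. S. Downs, Astrophys. J. Lett. **265**, L39 (1983).

[5] X. Xue, Z. Pan, and L. Dai, Phys. Rev. D **111**, 043022 (2025).

[6] W. G. Lamb et al., arXiv:2511.09659.

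[7] R. Fujimoto and K. Takahashi, arXiv:2602.01108.

[8] A. Kuntz, C. Smarra, and M. Vaglio, arXiv:2603.12311.

[9] Y. Ali-Haïmoud, arXiv:2604.19701.

[10] C. Cecchini, J. El Gammal, G. Franciolini, and M. Pieroni, arXiv:2605.05157.

[11] G. Sato-Polito, M. Zaldarriaga, and B. Zackay, arXiv:2608.05295.

[12] P. F. Depta, V. Domcke, G. Franciolini, and M. Pieroni, Phys. Rev. D **111**, 083039 (2025).

[13] J. W. Lindeberg, Math. Z. **15**, 211 (1922).

[14] Yu. I. Ingster and I. A. Suslina, *Nonparametric Goodness-of-Fit Testing Under Gaussian Models* (Springer, 2003).

[15] L. Le Cam, *Asymptotic Methods in Statistical Decision Theory* (Springer, 1986).

[16] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001), Theorem 8.

[17] M.-X. Lin, A. Lidz, and C.-P. Ma, arXiv:2602.16808.
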